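# Short proofs for Grassmann integrals of invariant functions on flat superspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg, Kohler and Guhr expressed the Berezin integral of an invariant superfunction through two Laplacians acting on the commuting variables. We prove their theorem by a single comparison of coefficients in the equation that defines the radial Laplacian. The same step gives the recursive form of their operator, which originally needed a second proof. We also derive their three integral theorems for supermatrices together, without eigenvalue coordinates or induction on the matrix size. As an application, we recover the factorized operator for $\mathrm U(k_1/k_2)$ in a few lines.

## I. Introduction

Integrands in the supersymmetry method often have a symmetry that mixes commuting and anticommuting variables. Parisi and Sourlas [2] observed that such a symmetry lowers the dimension of an integral over supervectors. Efetov [3] found the analogue for supermatrices. Wegner extended it by a recursive method, which Constantinescu and de Groote [4] worked out.

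Kieburg, Kohler and Guhr [1] considered the Grassmann integration on its own. Their main result [1, Theorem II.1] states that it acts on invariant functions as a differential operator, and gives this operator as a binomial sum of two Laplacians. Their proof constructs projectors onto all Grassmann monomials. It writes the top projector as a power of the fermionic Laplacian, an identity also found in Ref. [5], and then moves the body projector through powers of the Laplacian in radial and angular coordinates. A recursive form of the operator and its order are established separately [1, Lemma II.2], using a differential equation for operator exponentials and a change of coordinates.

We know of no other proof of the general formula. Coulembier, De Bie and Sommen [5] treated supervectors directly. Kieburg [6] factorized the operator for $\mathrm U(k_1/k_2)$ after computing the supermatrix Bessel function with all its boundary terms.

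Our observation is that the theorem is the defining equation of the radial Laplacian, read degree by degree in the Grassmann variables. Comparing coefficients is of course an old device. In superanalysis it is used for Cauchy–Kovalevskaya extensions [7], and Ref. [5] applies it to the first-order invariance equations for supervectors. Here we sum all coefficients of paired monomials of a given degree. These sums obey a closed recursion, whatever the symmetry class.

Section II contains the complete proof of the main theorem and relies on no earlier result. The other sections are supplements. In Sec. III we shorten the proofs of the matrix integral theorems of Ref. [1], using the known localization argument [8, 9]. In Sec. IV we derive the factorization of Ref. [6], and in Sec. V we compare the proofs. Appendix A shows that the hypothesis on the radial Laplacian, which we take over from Ref. [1], cannot be dropped.

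## II. The Grassmann integral as a differential operator

Let $x$ range over an open subset of $\mathbb R^p$, and let $\eta_m,\eta_m^*$, $1\le m\le L$, be Grassmann variables. A superfunction is a polynomial in these variables whose coefficients are functions of $x$. The Berezin integral $\int\cdot\,d[\eta]$ sends $\prod_m\eta_m^*\eta_m$ to $(2\pi)^{-L}$ and every lower monomial to zero.

The metric with squared length $\sum_n g_nx_n^2+2\sum_m h_m\eta_m^*\eta_m$ has the Laplacians

$$
\Delta_C=\sum_{n=1}^p\frac1{g_n}\frac{\partial^2}{\partial x_n^2},
\qquad
\Delta_S=\Delta_C+\sum_{m=1}^L\frac2{h_m}\frac{\partial}{\partial\eta_m^*}\frac{\partial}{\partial\eta_m}.
\tag{2.1}
$$

The constants $g_n,h_m$ may be any nonzero complex numbers. Odd derivatives act from the left, so that $\partial_{\eta^*}\partial_\eta(\eta^*\eta)=-1$. This is the sign used in the calculations of Ref. [1].

Let $r=(r_1,\dots,r_d)$ be smooth even superfunctions, called the radial variables, whose body $\rho(x)=r(x,0)$ takes values in an open set $\mathcal N\subset\mathbb R^d$. A function $F$ on $\mathcal N$ is evaluated at $r$ in the usual way,

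$$
F(r)=\sum_{|\mu|\le L}\frac{(r-\rho)^\mu}{\mu!}\,(\partial^\mu F)(\rho).
\tag{2.2}
$$

The Taylor series stops at order $L$ because every term of $r_j-\rho_j$ contains at least two Grassmann variables. Invariance of $f$ under the map $\phi=(r,0)$ means that $f=F(r)$, where $F$ is $f(\cdot,0)$ written in the radial variables.

A *radial part* of $\Delta_S$ is a differential operator $\Delta_{S,r}$ on $\mathcal N$, with smooth coefficients, such that

$$
\Delta_S\,[F(r)]=(\Delta_{S,r}F)(r)\qquad\text{for all smooth }F.
\tag{2.3}
$$

Reference [1] defines $\Delta_{S,r}$ by assuming that $\Delta_S$ is the sum of an operator in the radial variables alone and an angular operator that annihilates invariant functions. That assumption gives (2.3) at once, and we use nothing else.

We write $A_0F=F\circ\rho$ for the substitution $r=\rho(x)$, which is left implicit in the notation of Ref. [1].

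**Theorem II.1** (Kieburg, Kohler and Guhr). *There is a differential operator $D_{C,S}$ of order at most $L$ such that*

$$
\int F(r(x,\eta))\,d[\eta]=(D_{C,S}F)(x)\qquad\text{for all }F\in C^L(\mathcal N).
\tag{2.4}
$$

*If $\Delta_{S,r}$ is a radial part of $\Delta_S$, then*

$$
D_{C,S}=\frac{h_1\cdots h_L}{L!\,(4\pi)^L}\sum_{n=0}^L\binom Ln\Delta_C^{L-n}A_0\,(-\Delta_{S,r})^n .
\tag{2.5}
$$

**Proof.** Put $\theta_m=\frac12h_m\eta_m^*\eta_m$. For a superfunction $f$, let $f_{m_1\dots m_k}(x)$ be its coefficient of $\theta_{m_1}\cdots\theta_{m_k}$, taken to be zero if two indices coincide. For $f=F(r)$ define

$$
A_kF=\sum_{m_1,\dots,m_k=1}^Lf_{m_1\dots m_k}.
$$

For $k=0$ this is $F\circ\rho$, as before. By (2.2), $A_k$ is a differential operator of order at most $k$. Since $A_LF=L!\,f_{1\dots L}$, Eq. (2.4) holds with

$$
D_{C,S}=\frac{h_1\cdots h_L}{L!\,(4\pi)^L}\,A_L .
\tag{2.6}
$$

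The $m$th Grassmann term of $\Delta_S$ replaces a factor $\theta_m$ by $-1$ and annihilates monomials without this factor. Hence

$$
(\Delta_Sf)_{m_1\dots m_k}=\Delta_Cf_{m_1\dots m_k}-\sum_{m=1}^Lf_{m_1\dots m_km}.
$$

Take $F$ smooth, sum over $m_1,\dots,m_k$, and use (2.3) on the left. The result is $A_k\Delta_{S,r}F=\Delta_CA_kF-A_{k+1}F$, that is,

$$
A_{k+1}=\Delta_CA_k-A_k\Delta_{S,r}.
\tag{2.7}
$$

Composition with $\Delta_C$ on the left commutes with composition with $\Delta_{S,r}$ on the right. The binomial theorem therefore turns (2.6) into (2.5). $\square$

A differential operator is determined by its action on smooth functions. Thus all derivatives of order above $L$ cancel in (2.5), and the resulting operator applies to every $F\in C^L$.

The proof also contains [1, Lemma II.2]. When $\Delta_C$ is written in the radial variables, $A_0$ becomes the identity and (2.7) reads

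$$
A_{k+1}=[\Delta_C,A_k]+A_k(\Delta_C-\Delta_{S,r}).
$$

So $A_L$ is the operator called $\mathrm{IAd}[\Delta_C,\Delta_C-\Delta_{S,r}]^L(\mathbf 1)$ there. The order $L$ stated in that lemma must be read as an upper bound, since $r=x$ gives $D_{C,S}=0$ for $L\ge1$.

## III. Integral theorems for supermatrices

We now integrate over the commuting variables as well. Reference [1] asks for differentiable functions with zero boundary condition at infinity, without specifying the decay. We take this to mean that all coefficients of $f$ are $C^1$ and integrable, and we call such an $f$ *admissible*. Integrability is also the condition used for supervectors in Ref. [5].

The following localization lemma is known, see Refs. [8, 9]. We include its proof for completeness.

**Lemma III.1.** *Let $v=(x,\xi)$ consist of equally many real and Grassmann variables, and let*

$$
Q=\sum_{j,l}\left(\alpha_{jl}\,\xi_l\frac{\partial}{\partial x_j}+\beta_{jl}\,x_l\frac{\partial}{\partial\xi_j}\right),
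\qquad\alpha_{jl},\beta_{jl}\in\mathbb C .
$$

*Let $\lambda$ be an odd quadratic form such that $q=Q\lambda$ satisfies $Qq=0$ and $\operatorname{Re}q(x,0)$ is positive definite. Then every admissible $f$ with $Qf=0$ obeys*

$$
\int f\,d[v]=f(0)\int e^{-q}\,d[v].
\tag{3.1}
$$

**Proof.** Every term of $Q$ is a total derivative. Hence $\int Qu\,d[v]=0$ whenever $u$ is $C^1$ and both $u$ and $Qu$ are integrable. Indeed, one may insert a smooth cutoff $\chi(x/R)$ and let $R\to\infty$, because $Q\chi(x/R)=O(1/R)$.

The function $I(t)=\int fe^{-tq}\,d[v]$ is continuous for $t\ge0$. It is constant, since for $t>0$

$$
I'(t)=-\int Q\left(\lambda fe^{-tq}\right)d[v]=0 .
$$

As $t\to\infty$, the contribution of $|x|>1$ vanishes exponentially. In the remaining integral substitute $v\to v/\sqrt t$. The even and odd Jacobians cancel, and dominated convergence gives the right side of (3.1). $\square$

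Let $w=e^{i\psi}$ with $0<\psi<\pi$. The Wick-rotated supermatrices of Ref. [1] have the form

$$
\sigma=\begin{pmatrix}\sigma_1&w^{1/2}\zeta\\ w^{1/2}\zeta'&w\,\sigma_2\end{pmatrix},
\tag{3.2}
$$

with the blocks listed below. In each case $\eta$ is a rectangular matrix of $k_1k_2$ complex Grassmann variables, and $\eta^\dagger=(\eta^*)^T$.

| Group | $\sigma_1$ | $\sigma_2$ | $\zeta$ | $\zeta'$ |
|---|---|---|---|---|
| $\mathrm U(k_1/k_2)$ | Hermitian | Hermitian | $\eta^\dagger$ | $\eta$ |
| $\mathrm{UOSp}^{(+)}(k_1/2k_2)$ | real symmetric | quaternion self-adjoint | $(\eta,\eta^*)$ | $(-\eta^*,\eta)^T$ |
| $\mathrm{UOSp}^{(-)}(2k_1/k_2)$ | quaternion self-adjoint | real symmetric | $(\eta^*,-\eta)^T$ | $(\eta,\eta^*)$ |

The measure $d[\sigma]$ is $d[\eta]$ times the differentials of the independent real components of $\sigma_1$ and $\sigma_2$.

Select $n$ bosonic and $n$ fermionic rows. Here $n=k$ in the unitary case and $n=2k$ in the other two cases, where quaternionic pairs of rows stay together. Moving these rows and the corresponding columns to the front gives

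$$
\sigma=\begin{pmatrix}a&b\\ b'&\tilde\sigma\end{pmatrix}.
\tag{3.3}
$$

The block $\tilde\sigma$ belongs to the same class as $\sigma$. In the order of the table, its parameters $(\tilde k_1,\tilde k_2)$ are $(k_1-k,k_2-k)$, $(k_1-2k,k_2-k)$ and $(k_1-k,k_2-2k)$.

**Theorem III.2.** *Let $f$ be admissible and invariant under conjugation by the respective supergroup. Then*

$$
\int f(\sigma)\,d[\sigma]=C\int f\begin{pmatrix}0&0\\0&\tilde\sigma\end{pmatrix}d[\tilde\sigma],
\tag{3.4}
$$

*where*

$$
C=2^{-k(k-1)}\times
\begin{cases}
(-i)^{k^2}\,(-w/2)^{k\tilde k_1}\,(2w)^{-k\tilde k_2}&\text{for }\mathrm U,\\[2pt]
(2iw)^k\,(-w)^{k\tilde k_1}\,(2w)^{-2k\tilde k_2}&\text{for }\mathrm{UOSp}^{(+)},\\[2pt]
(-2i/w)^k\,(w/2)^{2k\tilde k_1}\,w^{-k\tilde k_2}&\text{for }\mathrm{UOSp}^{(-)}.
\end{cases}
\tag{3.5}
$$

*If $\tilde\sigma$ is empty, the right side of (3.4) is $Cf(0)$.*

**Proof.** Let $v$ denote the independent variables in $a,b,b'$. It contains equally many variables of each parity. Indeed, $a$ has $2k^2$ of each kind in the unitary case and $4k^2$ otherwise, while every column of $b$ and every row of $b'$ has $n$ even and $n$ odd entries.

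The complexified Lie superalgebra acting on the selected rows is $\mathfrak{gl}(n|n)$ or $\mathfrak{osp}(n|n)$. In both, the upper right block of an odd element can be prescribed freely. Choose an odd element $X$ for which this block is $\mathbf 1_n$, and set $U=1+\epsilon X$ with an auxiliary Grassmann variable $\epsilon$. Conjugation by $\operatorname{diag}(U,1)$ acts as

$$
(a,b,b',\tilde\sigma)\mapsto(UaU^{-1},\,Ub,\,b'U^{-1},\,\tilde\sigma).
$$

It changes any superfunction $u$ into $u+\epsilon Qu$, where $Q$ acts on $v$ alone and has the form required in Lemma III.1. Invariance gives $Qf=0$.

The $(n/n)$-supermatrix $M=a^2+2bb'$ changes by $[\epsilon X,M]$. This commutator has zero supertrace, and its upper right block is $\epsilon(M_{22}-M_{11})$. Therefore

$$
Q\operatorname{Str}M=0,\qquad Q\operatorname{tr}M_{12}=-\operatorname{Str}M .
\tag{3.6}
$$

Put $c=i/w$ and $\lambda=-c\operatorname{tr}M_{12}$. Then $q=c\operatorname{Str}M=c\,(\operatorname{Str}\sigma^2-\operatorname{Str}\tilde\sigma^2)$ consists of those terms of

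$$
c\operatorname{Str}\sigma^2=c\operatorname{tr}\sigma_1^2+c^{-1}\operatorname{tr}\sigma_2^2+2i\operatorname{tr}\zeta\zeta'
\tag{3.7}
$$

that involve $v$. Its body has positive definite real part because $\operatorname{Re}c^{\pm1}=\sin\psi>0$.

Expand $f$ in the Grassmann entries of $\tilde\sigma$. Lemma III.1 applies to each coefficient for almost all values of the real entries of $\tilde\sigma$. Fubini's theorem gives (3.4) with $C=\int e^{-q}\,d[v]$.

By (3.7), $C$ is a product of the elementary integrals $\int e^{-\gamma x^2}dx=\sqrt{\pi/\gamma}$, with the principal root, and $\int e^{-\gamma\eta^*\eta}d[\eta]=-\gamma/(2\pi)$. In the unitary case the product is

$$
\pi^k\Big(\frac\pi2\Big)^{k(k-1)}\Big(\frac{-i}\pi\Big)^{k^2}
\Big(\frac{\pi}{2c}\cdot\frac{-i}{\pi}\Big)^{k\tilde k_1}
\Big(\frac{\pi c}{2}\cdot\frac{-i}{\pi}\Big)^{k\tilde k_2}.
$$

For $\mathrm{UOSp}^{(+)}$ it is

$$
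\Big(\frac\pi c\Big)^{k}\Big(\frac\pi{2c}\Big)^{k(2k-1)/2}
\Big(\frac{\pi c}2\Big)^{k/2}\Big(\frac{\pi c}4\Big)^{k(k-1)}
\Big(\frac{-2i}\pi\Big)^{2k^2}
\Big(\frac{\pi}{2c}\cdot\frac{-2i}{\pi}\Big)^{k\tilde k_1}
\Big(\frac{\pi c}{4}\cdot\frac{-2i}{\pi}\Big)^{2k\tilde k_2}.
$$

In both expressions the last two factors come from $b,b'$ and the others from $a$. For $\mathrm{UOSp}^{(-)}$, exchange $c\leftrightarrow c^{-1}$ and $\tilde k_1\leftrightarrow\tilde k_2$ in the second expression. Inserting $c=i/w$ gives (3.5). $\square$

The largest possible $k$ yields all cases of [1, Theorems IV.1–IV.3]. For admissible functions, the extra condition on eigenvalue derivatives imposed in the last two of those theorems need not be assumed.

The constants agree with the printed ones, apart from one sign. For odd $k_2<2k_1$, [1, Theorem IV.3] has the factor $(2ie^{-2i\psi})^{(k_2-1)/2}$, whereas (3.5) gives $(-2ie^{-2i\psi})^{(k_2-1)/2}$.

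## IV. Application to $\mathrm U(k_1/k_2)$

In the unitary case the recursion (2.7) can be solved in closed form. The metric $\operatorname{Str}\sigma^2$ has $h_m=w$ and $L=k_1k_2$. Denote the eigenvalues of $\sigma$ by $s_1,\dots,s_{k_1}$ and $wt_1,\dots,wt_{k_2}$, and work where their bodies are distinct. Set

$$
H=\sum_j\frac{\partial^2}{\partial s_j^2}-w^{-2}\sum_l\frac{\partial^2}{\partial t_l^2},
\qquad V=\prod_{j,l}(s_j-wt_l),
$$

and let $W$ be the product of the Vandermonde determinants of $s$ and $t$. On functions of the eigenvalues, the Laplacians are known to be

$$
\Delta_C=\frac1W\,H\,W,\qquad\Delta_{S,r}=\frac VW\,H\,\frac WV,
\tag{4.1}
$$

see Ref. [10] and [1, Sec. IV]. Here functions stand for multiplication operators.

**Corollary IV.1** (Kieburg [6]). *For $\mathrm U(k_1/k_2)$,*

$$
D_{C,S}=\Big(\frac w{2\pi}\Big)^{k_1k_2}\frac1W\prod_{j,l}\Big(\frac{\partial}{\partial s_j}+\frac1w\frac{\partial}{\partial t_l}\Big)\frac WV .
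\tag{4.2}
$$

**Proof.** Write $A_k=W^{-1}T_k\,(W/V)$. Then $T_0=V$, and (2.7) becomes $T_{k+1}=[H,T_k]$. The derivation $[H,\cdot\,]$ sends the factor $s_j-wt_l$ to $2(\partial_{s_j}+w^{-1}\partial_{t_l})$, and sends the latter to zero. When it is applied $L$ times to $V$, only the $L!$ terms in which it meets every factor once survive. Hence $T_L=L!\,2^L\prod_{j,l}(\partial_{s_j}+w^{-1}\partial_{t_l})$, and (2.6) gives (4.2). $\square$

In Ref. [6] the factor $w^{k_1k_2}$ is absorbed into the measure. A similar degree count, applied to exponential functions, appears in [1, Sec. V B].

## V. Remarks and conclusions

The main theorem of Ref. [1] follows from Taylor's formula and the recursion (2.7). Like the original proof, ours rests on the fact that $\Delta_C-\Delta_S$ removes pairs of Grassmann variables, and it ends with a binomial expansion. However, it applies $\Delta_S$ only once. It needs no projectors, no signs from reordering monomials, no angular coordinates and no representation of the integral as a power of a Laplacian. The recursive form and the bound on the order require no further work. The intermediate operators $A_k$ also acquire a meaning, namely as the summed coefficients of $k$ pairs.

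For the integral theorems, the deformation in Lemma III.1 is standard, and Schwarz and Zaboronsky [8] already pointed out that localization applies to dimensional reduction. Their general construction of $\lambda$ averages over a compact group. What we add for supermatrices is the explicit choice in (3.6), which serves all three classes and every Wick rotation.

That choice requires equally many bosonic and fermionic *rows*, since the unit matrix must fit into the odd block of $X$. Equal numbers of even and odd *variables* do not ensure this. For $\mathrm{UOSp}(1/2)$ no suitable rows can be selected, in agreement with the negative result in [1, Appendix A].

## Appendix A: On the existence of the radial part

Equation (2.4) holds for every map $r$, but (2.5) needs the hypothesis (2.3). Take $p=1$, $L=2$, $g_1=h_1=h_2=1$ and $r=x+\theta_1\theta_2$. Then

$$
F(r)=F(x)+F'(x)\,\theta_1\theta_2,\qquad
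\Delta_S[F(r)]=F''(r)-F'(x)\,(\theta_1+\theta_2).
$$

The last term is not a function of $r$ unless $F'=0$, so no radial part exists. The body of this equation suggests $d^2/dr^2$ as a substitute. With it, the right side of (2.5) vanishes, whereas the integral equals $F'(x)/(4\pi)^2$.
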